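\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Space Bounds for Min-Sum $k$-Clustering in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In min-sum $k$-clustering, $n$ points must be split into $k$ clusters with the least possible sum of intra-cluster distances. We determine the space needed to $(1+\eps)$-approximate this problem when points of $[\Delta]^d$, under any $\ell_p$ norm, are inserted and deleted in a stream. The previous algorithm for this model makes $O(\log n)$ passes, and its space is exponential in $1/\eps$ and in the doubling dimension.

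Our first contribution is a one-pass algorithm with space $O(\log\Delta)^k\cdot\poly(k,d,\log(n\Delta),1/\eps)$. It estimates the optimum and outputs a short rule that assigns the points to near-optimal clusters. The exponent $k$ is necessary: for every fixed $k$, any constant-factor approximation requires $\Omega((\log\Delta/\log\log\Delta)^k)$ bits, even on the line. This cost is due to deletions, since without them the factor $O(\log\Delta)^k$ drops to $2^{O(k)}$. For growing $k$, we give upper and lower bounds that match up to a polynomial.

Our second contribution is two ways to obtain space polynomial in $k$. If $(1+\delta)k$ clusters are allowed, then the optimal exponent of $\log\Delta$ is $\Theta(1/\delta)$. If two passes are allowed, then space $\poly(k,d,\log(n\Delta),1/\eps)$ suffices with exactly $k$ clusters.
\end{abstract}

\section{Introduction}

Most of what is known about clustering in small space concerns objectives such as $k$-median and $k$-means. Once the centers are fixed, these objectives have one term for each input point, and a sum of this kind can be estimated from a sample. Min-sum $k$-clustering has no centers. Given a set $X$ of points in a metric space, it asks for a partition $\mathcal P=\{P_1,\ldots,P_k\}$ of $X$ minimizing
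\[
 \cost(\mathcal P)=\sum_{i=1}^k\sum_{x,y\in P_i}\dist(x,y),
\]
where the inner sum ranges over ordered pairs. We denote the optimum by $\OPT_k(X)$. The case $k=2$ is metric Min-UnCut, the complement of Max-Cut. Approximating the minimum is the more demanding task, because it can be a vanishing fraction of the sum of all distances.

\paragraph{Dynamic streams.}
In a dynamic geometric stream~\cite{Ind04}, the input is a multiset $X$ of points of $[\Delta]^d$, given by a sequence of insertions and deletions. We let $n$ bound its size at all times, and we measure distances in an arbitrary fixed $\ell_p$ norm, $1\le p\le\infty$. The usual goal is a $(1+\eps)$-approximation in one pass and $O^*(1)$ bits. Here and below, $O^*(\cdot)$ hides a polynomial in $k,d,\log(n\Delta)$ and $1/\eps$, whose degree is an absolute constant. This goal has been reached for $k$-median~\cite{BFLSY17} and for Max-Cut~\cite{CJK23,MW25}.

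For min-sum $k$-clustering, Dallal and Krauthgamer~\cite{DK26} recently gave an algorithm for Euclidean dynamic streams. It makes $O(\log n)$ passes, and its space bound includes a term $(kt/\eps)^t\log n$, where $t=O(\eps^{-2}(\mathrm{ddim}\cdot\log(1/\eps)+\log k+\log\log n))$ and $\mathrm{ddim}$ is the doubling dimension of the input. They point out that their coresets cannot be merged, which blocks the standard route to one pass even without deletions. To our knowledge, no one-pass algorithm with polylogarithmic space was known in high dimension, even for $k=2$.

\subsection{Our Results}

Our first two results show that the one-pass space complexity is governed by
\[
 \Phi=\Phi(k,\Delta)=\min_{m\in\{1,2,\ldots\}}\max\left\{\Delta^{1/m},\binom{m+k}{k}\right\}.
\]
For fixed $k$ this is $\Theta((\log\Delta/\log\log\Delta)^k)$, and for all $k\ge2$ it is at most $k^{O(1)}2^{O(\sqrt{\log\Delta\log k})}$.

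In the next statement, a partition of a weighted set may divide the weight of a point among several parts, and $\dist(P,Q)$ is the weighted sum of all distances between $P$ and $Q$. Dividing weights does not change the optimum; see Section~\ref{sec:prelim}.

\begin{theorem}[One-Pass Algorithm]\label{thm:main}
There is a one-pass algorithm for dynamic streams that uses $O^*(\min\{O(\log\Delta)^k,\Phi^6\})$ bits and computes a weighted subset $Y$ of $X$ and a map $\varphi:[\Delta]^d\to[k]$ such that, with probability at least $9/10$, the following hold.
\begin{enumerate}
\item For every $k$-partition $(P_i)$ of either one of $X$ and $Y$, there is a $k$-partition $(Q_i)$ of the other with
\[
 \forall i,j\in[k],\qquad \dist(Q_i,Q_j)\le(1+\eps)\dist(P_i,P_j)+\eps .
\]
\item $\OPT_k(Y)\in(1\pm\eps)\OPT_k(X)$.
\item The partition of $X$ defined by $\varphi$ has cost at most $(1+\eps)\OPT_k(X)$.
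\end{enumerate}
\end{theorem}

The algorithm maintains a linear sketch, so sketches of different inputs can be merged. For every fixed $k$ its space is $\poly(d,\log(n\Delta),1/\eps)$, with no assumption on the doubling dimension. In particular, it extends the Max-Cut results of~\cite{CJK23,MW25} to Min-UnCut.

The dependence on $k$ may look like an artifact of the method, but it is inherent, even for coarse approximation on the line. Call a number between $\OPT_{k+r}(X)$ and $\alpha\cdot\OPT_k(X)$ an \emph{$(\alpha,r)$-estimate}. The case $r=0$ is an ordinary $\alpha$-approximation.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $d=1$ and $n=\Delta$. Consider a one-pass algorithm for dynamic streams that outputs an $(\alpha,r)$-estimate with probability at least $2/3$.
\begin{enumerate}
\item If $\kappa=\lfloor k/(r+1)\rfloor\ge1$ is a constant and $\alpha,k\le(\log\Delta)^{O(1)}$, then it uses $\Omega((\log\Delta/\log\log\Delta)^\kappa)$ bits.
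\item If $r=0$, $\alpha$ is a constant and $k\le\Delta/2$, then it uses $\Omega(\Phi^{1/10})$ bits.
\end{enumerate}
\end{theorem}

Thus, for fixed $k,d,\eps$ and $n=\Delta$, the space complexity lies between $(\log n)^{k-o(1)}$ and $(\log n)^{k+O(1)}$, where the last constant does not depend on $k$.

We next give two ways around this lower bound. The first is to allow $r=\delta k$ additional clusters. The exponent of $\log\Delta$ then becomes $O(1/\delta)$, which is optimal up to a constant factor by Theorem~\ref{thm:lower}. The second is to make one more pass.

\begin{theorem}[Additional Clusters]\label{thm:extra}
For every $1\le r\le k$, there is a one-pass algorithm for dynamic streams that uses $O^*(O(\log\Delta)^{10k/r})$ bits and outputs a $(1+\eps,r)$-estimate with probability at least $9/10$.
\end{theorem}

\begin{theorem}[Two-Pass Algorithm]\label{thm:two}
There is a two-pass algorithm for dynamic streams that uses $O^*(1)$ bits and computes $Y$ and $\varphi$ that satisfy items 2 and 3 of Theorem~\ref{thm:main} with probability at least $9/10$.
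\end{theorem}

Finally, we show that the growing exponent in Theorem~\ref{thm:lower} is caused by deletions.

\begin{proposition}[Insertion-Only Streams]\label{prop:insert}
In insertion-only streams, $\OPT_k(X)$ can be $(1+\eps)$-approximated with probability at least $9/10$ in one pass and $O^*(8^k)$ bits.
\end{proposition}

\subsection{Related Work}

Offline, min-sum $k$-clustering admits an $O(\log n)$-approximation~\cite{BFSS19}, and approximation schemes when $k$ is small~\cite{FKKR03,KLRSZ26}. For insertion-only streams, Czumaj and Sohler~\cite{CS10} gave a two-pass constant-factor approximation. Dallal and Krauthgamer~\cite{DK26} gave a three-pass $(1+\eps)$-approximation whose space is exponential in the doubling dimension. In Lemma~\ref{lem:reference} we use their idea of charging a pair of points to the larger of its two reference clusters.

Max-Cut in dynamic streams was studied in low dimension by Frahling and Sohler~\cite{FS05}. In high dimension, Chen, Jiang and Krauthgamer~\cite{CJK23} estimated its value, and Menand and Waingarten~\cite{MW25} recovered the cut itself. The sampler of~\cite{CJK23} hashes grid cells in order to suppress one heavy cell, and our filters apply this device at several scales at once. Some access to the ambient space is needed: with only a distance oracle, already Max-Cut is hard in dynamic streams~\cite{JPW25}.

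We use sensitivity sampling~\cite{LS10,FL11} and the ring decomposition of Chen~\cite{Che09}. The functions that we sample behave like $k$-median costs with multiplicatively weighted centers. Coresets for such costs were studied by Har-Peled~\cite{Har06}, who showed that their size must be exponential in $k$, and by Feldman and Schulman~\cite{FS12}. Our transfer lemma is a form of Blackwell's duality for comparing experiments~\cite{Bla53}. Linear programming duality has also been used to compare a dense instance with a random sample of it, up to additive error~\cite{AFKK03}; see also~\cite{SS24}.

\subsection{Technical Overview}

We first reduce the pairwise objective to sums over points. Suppose that we want to imitate a partition $(P_i)$ of one set by a partition $(Q_i)$ of another. It suffices that every location $z$ is, in total, about as close to $Q_i$ as to $P_i$. Indeed, applying this condition twice bounds $\dist(Q_i,Q_j)$ in terms of $\dist(P_i,P_j)$. The condition is linear in $(Q_i)$. By duality, it can be met whenever the two sets agree on the sums of all functions $x\mapsto\min_i\dist(x,Z_i)$, where the $Z_i$ are weighted sets. We call these functions queries. Cluster sizes never need to be guessed.

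To preserve all queries, we must be able to find any point $x$ that dominates some query. This happens when there are $k$ centers such that most input points are much closer to one of these centers than $x$ is. The centers are unknown while the stream is read. However, a center at distance about $\sigma$ from $x$ can be removed obliviously, together with most of the points near it, by deleting random cells of a random grid of scale $\sigma$. We therefore guess only the multiset of the $k$ distance scales, which accounts for the factor $\binom{m+k}{k}$ when there are $m$ scales. We call the part of $[\Delta]^d$ that survives a filter. The number of input points in each filter is counted exactly, so all sampling probabilities are known exactly.

The lower bound shows that these guesses cannot be avoided. Alice encodes one bit for each multiset of $k$ scales, using the point whose coordinate is the sum of those scales. Bob deletes all points to the right of the one he wants. The points to its left then form $k$ tight groups, each of which he absorbs with one heavy point.

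For the other two algorithms we lengthen all distances slightly, by amounts determined by a reference clustering. After this change, only the reference centers need to be removed. With two passes we can find suitable centers first. With additional clusters, we show that each point either needs only $O(k/r)$ scales, or can be placed almost for free in one of $r$ new clusters.

\subsection{Conclusions}

Our bounds concern space only. The postprocessing uses exhaustive search, within the stated space, and we have not optimized the polynomial hidden in $O^*(\cdot)$. It would be interesting to make this polynomial nearly linear in $k$, and to close the polynomial gap between our two bounds for growing $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Sets and Partitions}

Let $\M=[\Delta]^d$, where $\Delta\ge2$, and let $L=\lceil\log_2(nd\Delta)\rceil$. Distances between distinct points of $\M$ lie in $[1,d\Delta]$. We assume that $X$ is nonempty and that $\eps$ is below a small absolute constant. We prove our bounds with error $O(\eps)$, which suffices after rescaling. Throughout, $\xi=\eps^2/(10^4k)$.

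A \emph{weighted set} is a function $\mu:\M\to\mathbb R_{\ge0}$, and we view $X$ as one. We write $\mu(A)$ for the weight of $A\subseteq\M$, and $|\mu|=\mu(\M)$. For a function $f$ on $\M$ we write $\mu(f)=\sum_x\mu(x)f(x)$. Also,
\[
 \dist(x,\mu)=\sum_y\mu(y)\dist(x,y),\qquad \dist(\nu,\mu)=\sum_x\nu(x)\dist(x,\mu).
\]
For an unweighted set of centers $C$, the notation $\dist(x,C)$ means the distance to the nearest center, as usual. It is infinite if $C$ is empty.

A \emph{$k$-partition} of $\mu$ is a decomposition $\mu=\mu_1+\cdots+\mu_k$ into weighted sets, and its cost is $\sum_i\dist(\mu_i,\mu_i)$. Since $\dist(x,x)=0$, the cost is an affine function of the way in which the weight of any single point is divided. Hence some optimal partition divides no point. In particular, $\OPT_k(X)$ is either $0$ or at least $2$.

\subsection{Sampling and Random Grids}

We use the Chernoff bound in the following form. If $S$ is a sum of independent random variables in $[0,b]$ and $\E S\le B$, then
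\begin{equation}\label{eq:chernoff}
 \forall\,0<\delta\le1,\qquad \Pr[\,|S-\E S|>\delta B\,]\le2\exp(-\delta^2B/(3b)).
\end{equation}

\begin{lemma}[Perfect $\ell_1$ Sampling~\cite{JW21}]\label{lem:l1}
Let $v\in\{0,\ldots,n\}^N$ be a nonzero vector given as a dynamic stream. There is a linear sketch of $\poly\log(Nn/\delta)$ bits that returns a random index whose distribution is within total variation distance $\delta$ of $(v_i/\|v\|_1)_i$.
\end{lemma}

The error in~\cite{JW21} is inverse polynomial in the dimension, and padding the dimension gives the form above. We choose $\delta$ so that the errors of all our samplers add up to at most $1/100$, and from now on treat them as exact. Real numbers are stored to $O^*(1)$ bits of precision.

A \emph{random grid of scale $\sigma>0$} divides $\M$ into cubes of $\lceil\sigma/d\rceil$ points per side, with a uniformly random integer shift. Since $\dist(x,y)\le\|x-y\|_1\le d\cdot\dist(x,y)$, two points in the same cell are at distance less than $\sigma$, and
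\begin{equation}\label{eq:grid}
 \Pr[\text{$x$ and $y$ lie in different cells}]\le d^2\dist(x,y)/\sigma .
\end{equation}

\section{One-Pass Complexity of Min-Sum $k$-Clustering}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:lower}. The tools in the first three subsections are used again in Section~\ref{sec:poly}.

\subsection{From Queries to All Partitions}

Fix a \emph{height function} $h:\M\to[\tau,2d\Delta]$, where $\tau>0$ and $\log(1/\tau)=O^*(1)$. For all $x,y\in\M$, including $x=y$, let
\[
 \dist_h(x,y)=\dist(x,y)+h(x)+h(y).
\]
This function is symmetric, satisfies the triangle inequality, and takes values in $[2\tau,5d\Delta]$. We extend it to weighted sets as before, and write $\cost_h$ for the corresponding cost.

\begin{definition}[Query]
The \emph{query} of a $k$-tuple $(Z_1,\ldots,Z_k)$ of weighted sets is the function $f(x)=\min_i\dist_h(x,Z_i)$. The \emph{rule} of the tuple maps $x$ to the least index that attains this minimum.
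\end{definition}

Note that a positive multiple of a query is again a query.

\begin{lemma}[Transfer of Partitions]\label{lem:transfer}
Suppose that $\nu(f)\le\lambda\mu(f)$ for every query $f$. Then for every $k$-partition $(\mu_i)$ of $\mu$ there is a $k$-partition $(\nu_i)$ of $\nu$ with
\begin{equation}\label{eq:dominate}
 \forall i\in[k],\ z\in\M,\qquad \dist_h(z,\nu_i)\le\lambda\dist_h(z,\mu_i).
\end{equation}
Moreover, \eqref{eq:dominate} implies $\dist_h(\nu_i,\nu_j)\le\lambda^2\dist_h(\mu_i,\mu_j)$ for all $i,j$.
\end{lemma}

\begin{proof}
As $(\nu_i)$ ranges over the $k$-partitions of $\nu$, the vectors $(\dist_h(z,\nu_i)-\lambda\dist_h(z,\mu_i))_{i,z}$ form a polytope. Suppose that it misses the nonpositive orthant. A separating hyperplane then gives weighted sets $Z_1,\ldots,Z_k$ such that every $k$-partition of $\nu$ satisfies
\[
 \sum_i\dist_h(Z_i,\nu_i)>\lambda\sum_i\dist_h(Z_i,\mu_i).
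\]
Let $f$ be the query of $(Z_i)$. The right-hand side is at least $\lambda\mu(f)$. If we partition $\nu$ by the rule of $(Z_i)$, the left-hand side equals $\nu(f)$. This is a contradiction.

For the last claim, sum \eqref{eq:dominate} over $z$, first with weights $\nu_j$ and then with weights $\mu_i$. This gives $\dist_h(\nu_i,\nu_j)\le\lambda\dist_h(\mu_i,\nu_j)\le\lambda^2\dist_h(\mu_i,\mu_j)$.
\end{proof}

We record a simple inequality. Let $|Z|=1$ and $g=\dist_h(\cdot,Z)$, and let $c\in\M$ minimize $g$. Averaging the triangle inequality over $Z$ gives
\begin{equation}\label{eq:center}
 \forall x\in\M,\qquad \dist_h(x,c)\le g(x)+g(c)\le2g(x).
\end{equation}

\begin{lemma}[Net of Queries]\label{lem:net}
There is an explicit family $\Net$ of $k$-tuples of nonzero weighted sets, each described by $O^*(1)$ bits, with the following property. For every $k$-tuple $(Z_i)$ of nonzero weighted sets, with query $f$, there are $a>0$ and a tuple in $\Net$, with query $f'$ and rule $\varphi$, such that
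\[
 \forall x\in\M,\qquad af'(x)\in(1\pm\xi/5)f(x)\quad\text{and}\quad\dist_h(x,Z_{\varphi(x)})\le(1+\xi)f(x).
\]
\end{lemma}

\begin{proof}
First consider a single $Z$ with $|Z|=1$, and let $g,c$ be as above. Put $\psi(z)=2+\dist_h(c,z)/g(c)$, so that $Z(\psi)=3$. By \eqref{eq:center} and $g(c)\le g(x)$, we have $\dist_h(x,z)\le\psi(z)g(x)$ for all $x,z$. Draw $t$ points independently with probabilities $Z(z)\psi(z)/3$, and give each drawn point $z$ the weight $3/(t\psi(z))$. The resulting estimate of $g(x)$ is unbiased, and each draw contributes at most $3g(x)/t$ to it. By \eqref{eq:chernoff}, for $t=O(\xi^{-2}\log|\M|)$ some outcome is within a factor $1\pm\xi/15$ of $g$ on all of $\M$.

Now scale the given tuple so that $\min_i|Z_i|=1$, and hence $f\le5d\Delta$. Scale down every $Z_i$ of weight more than $10d\Delta/\tau$ to exactly that weight. For such $i$ we still have $\dist_h(\cdot,Z_i)\ge20d\Delta$, so the index $i$ never attains the minimum, even after errors of $1\pm\xi/5$. Replace each $Z_i$ by $t$ weighted points as above, and round their weights to powers of $1+\xi/15$. Each function $\dist_h(\cdot,Z_i)$ changes by a factor $1\pm\xi/5$, which gives both conclusions. Since $2\le\psi\le2+5d\Delta/\tau$, the rounded weights come from a fixed set of $O^*(1)$ values. Let $\Net$ consist of all tuples of this form.
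\end{proof}

Let $\mathcal E$ consist of the queries of the tuples in $\Net$, together with the functions $x\mapsto\one[\varphi(x)=i]\dist_h(x,z)$, where $\varphi$ is the rule of a tuple in $\Net$, $i\in[k]$ and $z\in\M$. Then $\log|\mathcal E|=O^*(1)$.

\begin{definition}[Accurate Set]
A weighted set $\mu$ is \emph{accurate} if every query $f$ satisfies $\mu(f)\in(1\pm\xi)X(f)$, and also $|\mu(e)-X(e)|\le\xi X(f)$ for all $e\in\mathcal E$ with $e\le f$ pointwise.
\end{definition}

\subsection{Sampling Through Filters}

All our algorithms for dynamic streams use the following sketch. We choose sets $F_1,\ldots,F_T$ that cover $\M$, called \emph{filters}. For each filter $F$ we count $X(F)$ exactly. If this count is positive, we draw $s$ independent points from the restriction of $X$ to $F$, using Lemma~\ref{lem:l1}. For $x\in\supp X$, define
\[
 u(x)=\min_{j:\,x\in F_j}X(F_j),\qquad
 q(x)=\sum_{j:\,x\in F_j}\frac1{X(F_j)},\qquad
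 Y(x)=\frac{\text{number of draws of }x}{s\,q(x)} .
\]
We call $Y$ a \emph{filter sample}. Apart from the description of the filters, it takes $O^*(sT)$ bits to compute. Note that $q(x)\ge1/u(x)$. A single draw cannot return two different points, so for fixed filters
\begin{equation}\label{eq:unbiased}
 \E Y(x)=X(x),\qquad \E[Y(x)Y(y)]\le X(x)X(y)\quad(x\ne y).
\end{equation}

\begin{lemma}[Filter Sampling]\label{lem:sample}
Fix the filters and a set $A\subseteq\supp X$. Suppose that $f(x)u(x)\le\Gamma X(f)$ for all $x\in A$ and all queries $f$, where $\Gamma\ge1$. Let $Y_A$ equal $Y$ on $A$ and equal $X$ elsewhere. For a suitable $s=O^*(\Gamma)$, the set $Y_A$ is accurate with probability at least $1-\xi$.
\end{lemma}

\begin{proof}
For $e\in\mathcal E$, let $B_e$ be the infimum of $X(f)$ over all queries $f\ge e$. Then $X(e)\le B_e$. A draw $x\in A$ contributes at most $e(x)u(x)/s\le\Gamma B_e/s$ to $Y_A(e)$, and other draws contribute nothing. By \eqref{eq:chernoff} and a union bound, with probability at least $1-\xi$ every $e\in\mathcal E$ satisfies $|Y_A(e)-X(e)|\le\xi B_e/5$. This gives the second requirement. If $e$ is the query of a tuple in $\Net$, then $B_e=X(e)$, so Lemma~\ref{lem:net} gives the first requirement. (A query with some $Z_i=0$ vanishes identically.)
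\end{proof}

We now construct filters obliviously. For an integer $a\ge1$, a \emph{$(\sigma,a)$-test} consists of a random grid of scale $\sigma$ and a pairwise independent hash function from its cells to $\{0,\ldots,b-1\}$, where $b$ is the power of two in $[2a,4a)$. A point \emph{passes} the test if its cell is hashed to $0$.

\begin{lemma}[Isolation]\label{lem:isolate}
Let $F$ be the set of points that pass independent tests with parameters $(\sigma_j,a_j)$, for $j=1,\ldots,\ell$. Let $x\in\M$, and let $C_1,\ldots,C_\ell\subseteq\M$ satisfy $|C_j|\le a_j$ and $\dist(x,C_j)\ge\sigma_j$. Then, with probability at least $\frac12\prod_j(8a_j)^{-1}$, we have $x\in F$ and
\begin{equation}\label{eq:isolate}
 X(F)\le2d^2\sum_yX(y)\min\Bigl\{1,\ \min_j\frac{\dist(y,C_j)}{\sigma_j}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the set of points that, for every $j$, share no cell of the $j$th grid with a point of $C_j$. By \eqref{eq:grid} and Markov's inequality, with probability at least $1/2$ the weight $X(G)$ is at most the right-hand side of \eqref{eq:isolate}. Fix such grids.

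In the $j$th grid, the cell of $x$ contains no point of $C_j$. Let $b$ be the size of the hash range in this test. By pairwise independence, the probability that $x$ passes and all points of $C_j$ fail is at least $1/b-a_j/b^2\ge1/(8a_j)$. If this happens for all $j$, then $x\in F\subseteq G$.
\end{proof}

Fix an integer $m\ge1$ and let $\beta=\Delta^{1/m}$. A \emph{pattern of size $k$} is a vector $(a_0,\ldots,a_{m-1})$ of nonnegative integers with sum at most $k$. Its tests are one $(\beta^j,a_j)$-test for each $j$ with $a_j>0$. There are $B=\binom{m+k}{k}$ patterns. Counting the patterns that lie coordinatewise below a given one shows that $\prod_j(a_j+1)\le B$. Since $8a\le\min\{8^a,(a+1)^4\}$ for integers $a\ge1$, we get
\begin{equation}\label{eq:pattern}
 \prod_{j:\,a_j>0}8a_j\le\min\{8^k,B^4\}.
\end{equation}
Given $x$ and a set $C\not\ni x$ of at most $k$ centers, assign to each $c\in C$ the largest scale $\sigma(c)\in\{\beta^0,\ldots,\beta^{m-1}\}$ that is at most $\dist(x,c)$. Then
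\begin{equation}\label{eq:scale}
 \sigma(c)\le\dist(x,c)\le d\beta\,\sigma(c).
\end{equation}
The numbers of centers assigned to the scales form the \emph{pattern of $C$ at $x$}.

\subsection{Recovering a Partition}

Lemma~\ref{lem:transfer} only asserts that a matching partition of $X$ exists. We now show how to find one without access to $X$.

\begin{lemma}[Assignment Rule]\label{lem:rule}
Let $Y$ be accurate, and let $(Q_i)$ be a $k$-partition of $Y$ with
\[
 \cost_h((Q_i))\le\OPT_k(X)+O(\eps)\max\{\OPT_k(X),1\}.
\]
From $h$ and $(Q_i)$ one can compute, in $O^*(1)$ additional space, a map $\M\to[k]$ that with probability at least $0.99$ partitions $X$ at cost at most $(1+O(\eps))\OPT_k(X)$.
\end{lemma}

\begin{proof}
We may assume that all $Q_i$ are nonzero, since splitting a part into two equal halves does not increase $\cost_h$. Let $D_i=\dist_h(Q_i,Q_i)>0$. For all $x,z$, the triangle inequality gives $|Q_i|\dist_h(x,z)\le\dist_h(x,Q_i)+\dist_h(z,Q_i)$ and $D_i\le2|Q_i|\dist_h(z,Q_i)$. Using the latter for both $z$ and $x$,
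\begin{equation}\label{eq:ratio}
 \frac{\dist_h(x,z)}{\dist_h(z,Q_i)}\le\frac{\dist_h(x,Q_i)}{|Q_i|\dist_h(z,Q_i)}+\frac1{|Q_i|}\le\frac{4\dist_h(x,Q_i)}{D_i}.
\end{equation}
For a tuple in $\Net$ with rule $\varphi$ and query $f'$, define
\[
 e^\varphi_{i,z}(x)=\one[\varphi(x)=i]\,\frac{\dist_h(x,z)}{\dist_h(z,Q_i)} .
\]
Call the tuple \emph{safe} if $e^\varphi_{i,z}\le(20k/\eps)f'/Y(f')$ pointwise for all $i,z$. This can be checked without $X$. Each $e^\varphi_{i,z}$ is a multiple of a member of $\mathcal E$, so for a safe tuple the accuracy of $Y$ gives
\begin{equation}\label{eq:safe}
 |X(e^\varphi_{i,z})-Y(e^\varphi_{i,z})|\le\xi\cdot\frac{20k}{\eps}\cdot\frac{X(f')}{Y(f')}\le\eps .
\end{equation}

Let $\pi$ be any probability distribution on the pairs $(i,z)$, and set
\[
 Z_i(z)=(1-\eps)\frac{\pi(i,z)}{\dist_h(z,Q_i)}+\eps\,\frac{Q_i(z)}{kD_i}.
\]
The query $f$ of this tuple satisfies $Y(f)\le\sum_i\dist_h(Q_i,Z_i)=1$. Take $f'$ and $\varphi$ from Lemma~\ref{lem:net}. By \eqref{eq:ratio},
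\[
 e^\varphi_{i,z}(x)\le\frac{4k}{\eps}\dist_h(x,Z_{\varphi(x)})\le\frac{4k(1+\xi)}{\eps}\cdot\frac{f(x)}{Y(f)}\le\frac{20k}{\eps}\cdot\frac{f'(x)}{Y(f')},
\]
so this tuple of $\Net$ is safe. Furthermore,
\[
 (1-\eps)\sum_{i,z}\pi(i,z)Y(e^\varphi_{i,z})\le\sum_xY(x)\dist_h(x,Z_{\varphi(x)})\le1+\xi .
\]
By the minimax theorem, there is a distribution on safe tuples with $\E Y(e^\varphi_{i,z})\le1+O(\eps)$ for all $i,z$. Safe tuples satisfy $Y(e^\varphi_{i,z})\le20k/\eps$. Hence, by \eqref{eq:chernoff}, a bound of the same form holds for the average over some list of $t=O^*(1)$ safe tuples, with $t$ a power of two. We find such a list by exhaustive search. Let $\varphi_1,\ldots,\varphi_t$ be its rules.

Let $X_i(x)=X(x)\cdot|\{j:\varphi_j(x)=i\}|/t$. By \eqref{eq:safe}, we have $\dist_h(z,X_i)\le(1+O(\eps))\dist_h(z,Q_i)$ for all $i,z$. By the last claim of Lemma~\ref{lem:transfer}, the cost of $(X_i)$ is at most $(1+O(\eps))\cost_h((Q_i))$.

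We output the map $x\mapsto\varphi_{H(x)}(x)$, where $H:\M\to[t]$ is a pairwise independent hash function. Only pairs of distinct points contribute to the cost, so its expected cost equals the cost of $(X_i)$. Its excess over $\OPT_k(X)$ is nonnegative, so by Markov's inequality the excess is $O(\eps)\max\{\OPT_k(X),1\}$ with probability at least $0.99$. If $\OPT_k(X)=0$, the cost is then less than $2$, and therefore zero.
\end{proof}

\subsection{Upper Bound}

For $x\in\supp X$, define
\begin{equation}\label{eq:wstar}
 W^*(x)=\min_{\substack{C\subseteq\M\setminus\{x\}\\|C|\le k}}\ \sum_yX(y)\min\Bigl\{1,\ \min_{c\in C}\frac{\dist(y,c)}{\dist(x,c)}\Bigr\}.
\end{equation}

\begin{lemma}[Sensitivity]\label{lem:sens}
If $h$ is constant, then $f(x)W^*(x)\le3X(f)$ for every query $f$ and every $x\in\supp X$.
\end{lemma}

\begin{proof}
Let $g$ and $c$ be as in \eqref{eq:center}. Since $h$ is constant, $g$ is $1$-Lipschitz, so $g(x)\le\dist(x,c)+g(c)$. By \eqref{eq:center}, $3g(y)\ge\dist(y,c)+g(c)$. Hence $3g(y)\ge g(x)\min\{1,\dist(y,c)/\dist(x,c)\}$, where the minimum is read as $1$ if $c=x$. This inequality is unchanged when $g$ is scaled. Apply it to the $k$ functions whose minimum is $f$, let $C$ be the set of their minimizers other than $x$, and sum over $y$.
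\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$, and let $\beta$ and $B$ be as above. For each pattern of size $k$, create $O(L\min\{8^k,B^4\})$ independent filters from its tests. The zero pattern gives the filter $\M$, so the filters cover $\M$.

For $x\in\supp X$, apply Lemma~\ref{lem:isolate} to the pattern at $x$ of a set $C$ that attains \eqref{eq:wstar}. By \eqref{eq:pattern}, \eqref{eq:scale} and a union bound over at most $n$ points, with probability at least $0.99$,
\[
 \forall x\in\supp X,\qquad u(x)\le2d^3\beta\,W^*(x).
\]
Let $h\equiv\tau=\eps/(200n)^2$. By Lemma~\ref{lem:sens}, we may apply Lemma~\ref{lem:sample} with $A=\supp X$ and $\Gamma=6d^3\beta$. Thus a filter sample $Y$ with $s=O^*(\beta)$ is accurate with probability at least $1-\xi$. Also, $|Y|\le100n$ with probability at least $0.99$.

Assume that these events hold. Passing from $\dist$ to $\dist_h$ then adds at most $\eps$ to the sum over all pairs of $X$, and likewise for $Y$. Lemma~\ref{lem:transfer} applies in both directions with $\lambda=1/(1-\xi)$, which proves item 1. It also shows that each of $\OPT_k(X)$ and $\OPT_k(Y)$ is at most $\lambda^2$ times the other, plus $\lambda^2\eps$. This proves item 2 when $\OPT_k(X)\ge2$. Otherwise $X$, and hence $Y$, has at most $k$ distinct points, and both optima vanish. Item 3 is Lemma~\ref{lem:rule}, applied to an optimal partition of $Y$.

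The space is $O^*(\beta B\min\{8^k,B^4\})$. For $m=\lceil\log_2\Delta\rceil$ we have $\beta\le2$ and $B\le(m+1)^k$, which gives the first bound. For the value of $m$ that attains $\Phi$ we have $\beta,B\le\Phi$, which gives the second.
\end{proof}

\subsection{Lower Bounds}

We reduce from Augmented Index. Alice holds $b\in\{0,1\}^N$, while Bob holds $i\in[N]$ and the bits $b_{i+1},\ldots,b_N$. A one-way protocol that lets Bob find $b_i$ with probability $2/3$ needs $\Omega(N)$ bits, even with shared randomness~\cite{MNSW98}. We may assume that $\alpha$ is an integer.

\begin{lemma}[One Bit for Each Multiset of Scales]\label{lem:lower}
Let $\kappa=\lfloor k/(r+1)\rfloor\ge1$. If $N\le\binom{m+\kappa}{\kappa}$ and $(3\alpha kN)^{m+2}\le\Delta$, then every algorithm as in Theorem~\ref{thm:lower} uses $\Omega(N)$ bits.
\end{lemma}

\begin{proof}
Let $T=3\alpha kN$. To each sequence $m\ge j_1\ge\cdots\ge j_\kappa\ge0$ associate the integer $T^{j_1}+\cdots+T^{j_\kappa}$. Since $T>\kappa$, these $\binom{m+\kappa}{\kappa}$ integers are distinct, and their order is the lexicographic order of the sequences. Fix $N$ of them, $p_1<\cdots<p_N$.

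We first describe one gadget. Alice inserts $p_\ell$ for every $\ell$ with $b_\ell=1$. Bob deletes those of her points that have $\ell>i$. Let $(j_a)$ be the sequence of $p_i$, and let
\[
 c_a=T^{j_1}+\cdots+T^{j_{a-1}}\qquad(a=1,\ldots,\kappa+1),
\]
so that $c_1=0$ and $c_{\kappa+1}=p_i$. For each $a\le\kappa$, Bob inserts $w_a=NT^{m-j_a}$ copies of $c_a$.

The input consists of $r+1$ copies of this gadget and $k-(r+1)\kappa$ single points, placed at the offsets $1,\ 1+T^{m+1},\ 1+2T^{m+1},\ldots$. There are at most $k$ offsets, so the coordinates and the number of points are at most $T^{m+2}\le\Delta$. Alice performs her insertions in all copies and sends the state of the algorithm to Bob, who completes the stream.

Suppose that $b_i=0$. The sequence of each remaining point of Alice first differs from $(j_a)$ at some position $a$, where it is smaller. Such a point lies in $[c_a,c_a+\kappa T^{j_a-1}]$, and we cluster it with $c_a$. If $N_a$ points join $c_a$, then $N_a\le w_a$, and this cluster costs at most $4N_aw_a\cdot\kappa T^{j_a-1}=4\kappa N_aNT^{m-1}$. The single points form their own clusters. Summing over all clusters and gadgets,
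\[
 \OPT_k(X)\le4kN^2T^{m-1}<2NT^m/\alpha .
\]

Suppose that $b_i=1$. The locations $c_1,\ldots,c_{\kappa+1}$ of all gadgets, together with the single points, are $k+r+1$ occupied locations. In an optimal $(k+r)$-partition that divides no point, two of them share a cluster. If they are $c_a$ and $c_{a'}$ of one gadget, with $a<a'$, they contribute at least $2w_aT^{j_a}=2NT^m$. Otherwise their distance is at least $(T-\kappa)T^m\ge NT^m$. In both cases $\OPT_{k+r}(X)\ge2NT^m$. Hence an $(\alpha,r)$-estimate determines $b_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For item 1, take $m=\lfloor c\log\Delta/\log\log\Delta\rfloor$ and $N=\binom{m+\kappa}{\kappa}\ge m^\kappa/\kappa!$. Then $3\alpha kN\le(\log\Delta)^{O(1)}$, so Lemma~\ref{lem:lower} applies if the constant $c>0$ is small enough.

For item 2, we first note a bound of $\Omega(k)$. Alice inserts $\{\ell\in[k]:b_\ell=1\}$ and Bob inserts $[k+1]\setminus\{i\}$, so that $\OPT_k(X)>0$ exactly when $b_i=1$. We may therefore assume that $k<\Phi^{1/10}$, and also that $\Phi\ge(3\alpha)^{20}$.

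Let $m$ be the least integer with $\binom{m+k}{k}\ge\Phi$. Then $m\ge2$, and the definition of $\Phi$, applied to $m-1$, gives $\Phi^{m-1}\le\Delta$. For $N=\lfloor\Phi^{1/10}\rfloor$ we have $3\alpha kN\le\Phi^{1/4}$. Since $(m+2)/4\le m-1$, Lemma~\ref{lem:lower} applies.
\end{proof}

\section{Space Polynomial in $k$}\label{sec:poly}

We prove Theorems~\ref{thm:extra} and~\ref{thm:two}. Both rely on a height function that lets us replace the worst-case centers in \eqref{eq:wstar} by one fixed set.

\subsection{Reference Sets}

Let $0\le r\le k$ and $k'=k+r$. Let $(R_i)$ be the nonempty parts of an optimal $k'$-partition of $X$ that divides no point, and let $U=\max\{\OPT_{k'}(X),1\}$. A set $C\subseteq\M$ is a \emph{$\gamma$-reference} if it contains points $c_i$ with
\[
 \sum_i|R_i|\dist(c_i,R_i)\le\gamma U .
\]
By averaging, the $1$-medians of the parts $R_i$ form a $1$-reference. For these medians and every $\sigma>0$, the inequality $\min\{a,b\}\le\sqrt{ab}$ and Cauchy--Schwarz give
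\begin{equation}\label{eq:stray}
 \sum_i\min\{|R_i|,\ \dist(c_i,R_i)/\sigma\}\le\sqrt{k'U/\sigma}.
\end{equation}

Given a reference $C$, let $\rho(x)=\dist(x,C)$, and let $c(x)$ be a nearest center. A \emph{ring} is a class of points of $\M$ with the same values of $c(x)$ and $\lfloor\log_2\rho(x)\rfloor$, where each center forms a ring by itself. There are at most $|C|(L+2)$ rings. Define $\omega(x,x)=1$, and
\[
 \omega(x,y)=\frac{\rho(y)}{\rho(y)+\dist(x,y)}\quad(y\ne x),\qquad W(x)=\sum_yX(y)\,\omega(x,y).
\]
Two points $x,y$ of the same ring satisfy $\dist(x,y)\le3\rho(y)$. Hence
\begin{equation}\label{eq:ring}
 X(\text{the ring of }x)\le4W(x).
\end{equation}

\begin{lemma}[Sampling with a Reference]\label{lem:reference}
Let $C$ be a $\gamma$-reference with $1\le\gamma=O^*(1)$. Let $X_0\subseteq\supp X$ be such that the restriction of $X$ to $X_0$ has an $r$-partition of cost at most $\eps U$, where $X_0=\emptyset$ if $r=0$. Fix filters with $u(x)\le\Gamma W(x)$ for all $x\in A=\supp X\setminus X_0$, where $\Gamma\ge1$. Draw $\lceil10/\eps\rceil$ independent filter samples with a suitable $s=O^*(\Gamma)$, and let $Y$ be the one that minimizes $\OPT_k(Y)$. With probability at least $0.98$,
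\[
 (1-O(\eps))\OPT_{k'}(X)\le\OPT_k(Y)\le(1+\eps)\OPT_k(X).
\]
If $r=0$, then on the same event $Y$ and its optimal partition satisfy the hypotheses of Lemma~\ref{lem:rule}, for a height function computable from $C$ and $\gamma$.
\end{lemma}

\begin{proof}
Partition a sample according to an optimal $k$-partition of $X$. By \eqref{eq:unbiased}, the expected cost is at most $\OPT_k(X)$. By Markov's inequality, the upper bound fails for all samples with probability at most $(1+\eps)^{-10/\eps}\le2^{-10}$.

For the lower bound, set
\[
 \Lambda=\frac{10^4k'}{\eps},\qquad \eta=\frac{\eps}{4k'\Lambda^2\gamma},\qquad \tau=\frac{\eps}{2\Lambda^2n^2},\qquad h=\tau+\eta\rho ,
\]
and consider queries of $k'$-tuples. If $g=\dist_h(\cdot,Z)$ with $|Z|=1$, then $g(y)\ge\eta\rho(y)$ and $g(x)\le g(y)+2\dist(x,y)$. Hence $g(y)\ge(\eta/2)\,\omega(x,y)\,g(x)$. It follows that $f(x)W(x)\le(2/\eta)X(f)$ for every query $f$.

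Let $Y$ be any one of the samples, and let $\mu=Y_A$. By Lemma~\ref{lem:sample}, with $k'$ in place of $k$, the set $\mu$ is accurate with probability at least $1-\xi$. Let $R_i'$ be the restriction of $\mu$ to the support of $R_i$. Since $\E\mu=X$, with probability at least $1-2k'/\Lambda$ we have
\[
 \forall i,\qquad |R_i'|\le\Lambda|R_i|\quad\text{and}\quad\dist(c_i,R_i')\le\Lambda\dist(c_i,R_i).
\]
With probability at least $0.99$, these events hold for all samples. Assume that they do.

Let $(\mu_a)$ be any partition of $\mu$. In a pair of points, let $y$ be the one whose part $R_i'$ is heavier, and let $x$ be the other. Then $\rho(x)+\rho(y)\le\dist(x,y)+2\dist(y,c_i)$. For a given $y$, the possible partners $x$ have total weight at most $k'|R_i'|$. Summing over the ordered pairs inside each $\mu_a$,
\[
 2\sum_a|\mu_a|\,\mu_a(\rho)\le\cost((\mu_a))+4k'\sum_i|R_i'|\dist(c_i,R_i')\le\cost((\mu_a))+4k'\Lambda^2\gamma U .
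\]
Together with $2\tau|\mu|^2\le\eps$, this gives
\begin{equation}\label{eq:height}
 \cost_h((\mu_a))\le(1+\eta)\cost((\mu_a))+2\eps U .
\end{equation}

Now partition $\mu$ into $k'$ parts, using an optimal $k$-partition of $Y$ on $A$ and the given $r$-partition on $X_0$. The cost is at most $\OPT_k(Y)+\eps U$. By \eqref{eq:height} and Lemma~\ref{lem:transfer},
\[
 \OPT_{k'}(X)\le(1+O(\eps))\OPT_k(Y)+O(\eps)U .
\]
This proves the lower bound, because $U=\OPT_{k'}(X)$ unless the latter is zero. If $r=0$, then $\mu=Y$, and the last claim follows from \eqref{eq:height} and the upper bound.
\end{proof}

\subsection{One Pass with Additional Clusters}

Let $r\ge1$, and let $C$ be the set of $1$-medians of the parts $R_i$. This set is used only in the analysis. Put
\[
 t=\lceil2k'/r\rceil\le5k/r,\qquad \theta=\frac{\eps}{32k'^4(L+2)^2}.
\]
For $j=-1,0,\ldots,L$, a \emph{level-$j$ component} is a connected component of the graph on $C$ that joins centers at distance at most $2^j$. Its \emph{children} are the level-$(j-1)$ components inside it. At level $-1$ all components are singletons, and at level $L$ the only component is $C$. The \emph{rank} of a component $K$ is $\lfloor|K|/t\rfloor$. A component of level $j\ge0$ is \emph{marked} if its rank exceeds the rank of each of its children.

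Let $K_j(x)$ be the level-$j$ component of $c(x)$. If $|C|<t$, let $X_0=\emptyset$. Otherwise, for $x\in\supp X$ define two levels:
\begin{itemize}
\item $j_0$ is the least $j\ge0$ with $2^j\ge\rho(x)$ and $|K_j(x)|\ge t$;
\item $j_1$ is the least $j>j_0$ for which $K_j(x)$ is marked, or $L+1$ if there is none.
\end{itemize}
Put $x$ in $X_0$ if $j_1\le L$ and $2^{j_1}W(x)^2\le\theta U$.

\begin{lemma}[Cheap Points]\label{lem:cheap}
The restriction of $X$ to $X_0$ has an $r$-partition of cost at most $\eps U$.
\end{lemma}

\begin{proof}
At each level, consider the sum of $2\,\mathrm{rank}(K)-1$ over the components $K$ of positive rank. The rank of a component is at least the sum of the ranks of its children. Hence replacing children by their parent never decreases this sum, and increases it by at least one if the parent is marked. So at most $2k'/t\le r$ components are marked.

Assign each $x\in X_0$ to the marked component $K_{j_1}(x)$. The points assigned to a component of level $j$ are within distance $k'2^j$ of any fixed center in it. By \eqref{eq:ring}, every ring that contains such a point has weight at most $4\sqrt{\theta U/2^j}$. Thus this cluster costs at most
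\[
 2k'2^j\cdot\Bigl(4k'(L+2)\sqrt{\theta U/2^j}\Bigr)^2=\eps U/k' .
\]
Summing over at most $r\le k'$ clusters proves the lemma.
\end{proof}

\begin{lemma}[Few Scales]\label{lem:few}
For $x\in\supp X\setminus X_0$, the set $C\setminus\{x\}$ can be partitioned into $C_1,C_2,C_3$, and there are powers of two $\sigma_1,\sigma_2\in[1/4,2^L]$, such that:
\begin{enumerate}
\item every $c\in C_1$ satisfies $\sigma_1\le\dist(x,c)\le4k'\sigma_1$;
\item either $C_2=\emptyset$, or $\dist(x,C_2)\ge\sigma_2>\theta U/(4W(x)^2)$;
\item $|C_3|\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|C|<t$, take $C_3=C\setminus\{x\}$. Otherwise write $K_j=K_j(x)$, and set $\sigma_1=2^{j_0-2}$ and $\sigma_2=2^{j_1-2}$.

Let $C_1$ consist of the centers of $K_{j_0}$ at distance at least $\sigma_1$ from $x$. Every center of $K_{j_0}$ is within distance $\rho(x)+(k'-1)2^{j_0}\le4k'\sigma_1$ of $x$, which gives item 1.

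Let $C_2=C\setminus K_{j_1-1}$. Each $c\in C_2$ has $2\dist(x,c)\ge\dist(c(x),c)>2^{j_1-1}$. If $C_2$ is nonempty then $j_1\le L$, and item 2 follows from $x\notin X_0$.

The remaining centers lie in $K_{j_0}\setminus C_1$ or in $K_{j_1-1}\setminus K_{j_0}$. Suppose that the first set contains a center other than $x$. Then $j_0\ge1$ and $\rho(x)<2^{j_0-2}$, so this whole set lies in $K_{j_0-1}$. By the minimality of $j_0$, it has fewer than $t$ centers.

Suppose that the second set has at least $t$ centers. Then $\mathrm{rank}(K_j)>\mathrm{rank}(K_{j-1})\ge1$ for some $j_0<j<j_1$. Every other child of $K_j$ has rank at most $\mathrm{rank}(K_j)-\mathrm{rank}(K_{j-1})$. So $K_j$ is marked, contrary to the choice of $j_1$. This proves item 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $m=\lceil\log_2\Delta\rceil$, so that $\beta\le2$. Consider every pair of powers of two $\sigma_1,\sigma_2\in[1/4,2^L]$ and every pattern of size $2t$. For each choice, create $O(k^28^{2t}L)$ independent filters from a $(\sigma_1,k')$-test, a $(\sigma_2,k')$-test and the tests of the pattern. Add the filter $\M$. The number of filters is $O^*((8m+8)^{2t})$.

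Fix $x\in\supp X\setminus X_0$. Apply Lemma~\ref{lem:isolate} with the sets from Lemma~\ref{lem:few}, where $C_3$ is split according to its pattern at $x$. We bound the sum in \eqref{eq:isolate} by grouping the points $y$ according to $c(y)$.
\begin{itemize}
\item If $c(y)=x$, then $\omega(x,y)\ge1/2$, so $y$ contributes at most $2X(y)\omega(x,y)$.
\item If $c(y)=c\in C_1\cup C_3$, then the scale of $c$ is at least $\dist(x,c)/(4k'd)$. Also,
\[
 \omega(x,y)\ge\frac{\rho(y)}{2\rho(y)+\dist(x,c)}\ge\frac13\min\Bigl\{1,\frac{\rho(y)}{\dist(x,c)}\Bigr\}.
\]
So $y$ contributes at most $12k'd\,X(y)\omega(x,y)$.
\item If $c(y)\in C_2$, then $y$ contributes at most $X(y)\min\{1,\rho(y)/\sigma_2\}$. By \eqref{eq:stray}, these points together contribute at most $\sqrt{k'U/\sigma_2}\le2W(x)\sqrt{k'/\theta}$.
\end{itemize}
The sum is therefore $O^*(W(x))$. By a union bound, with probability at least $0.99$ we have $u(x)=O^*(W(x))$ for all $x\in\supp X\setminus X_0$. By Lemma~\ref{lem:cheap}, we may apply Lemma~\ref{lem:reference} with $\Gamma=O^*(1)$. A suitable multiple $(1+O(\eps))\OPT_k(Y)$ is then a $(1+O(\eps),r)$-estimate. The space bound follows from $2t\le10k/r$.
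\end{proof}

\subsection{Two Passes}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $r=0$. The first pass finds a reference. For each power of two $\sigma\in[n^{-2},32d^3\Delta n^2]$, create $O(k^2)$ independent filters, each from a single $(\sigma,k)$-test. Draw one point from each filter that meets $X$, and let $C$ be the set of all drawn points.

Let $c_j$ be the $1$-median of $R_j$. Fix $i$, let $w=|R_i|$, and consider the scale with
\[
 16d^2U/w^2\le\sigma<32d^2U/w^2 .
\]
Since $\dist(c_i,R_i)\le U/w$, inequality \eqref{eq:grid} shows that the expected weight of $R_i$ outside the cell of $c_i$ is at most $w/16$. Call a point of $R_j$ \emph{stray} if it is not in the cell of $c_j$. By \eqref{eq:grid} and \eqref{eq:stray}, applied with $\sigma/d^2$, the expected weight of all stray points is at most $w\sqrt k/4$. So with probability at least $1/2$, the cell of $c_i$ has weight at least $w/2$ and the stray points have weight at most $w\sqrt k$.

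Fix such a grid. With probability at least $1/(8k)$, the point $c_i$ passes the test and all $c_j$ with $\dist(c_i,c_j)\ge\sigma$ fail it. In that case, every input point in the filter that is not stray lies within distance $2\sigma$ of $c_i$. The drawn point then lies within this distance with probability at least $1/(1+2\sqrt k)$.

Each filter of this scale thus succeeds with probability $\Omega(k^{-3/2})$. Hence, with probability at least $0.99$, the set $C$ contains for every $i$ a point $c_i'$ with $\dist(c_i,c_i')\le64d^2U/|R_i|^2$. Then $C$ is a $(1+64kd^2)$-reference.

In the second pass, use the rings of $C$ as the filters. There are $O^*(1)$ of them, and $u(x)\le4W(x)$ by \eqref{eq:ring}. Lemmas~\ref{lem:reference} and~\ref{lem:rule} complete the proof.
\end{proof}

\section{Comparison with Insertion-Only Streams}

Without deletions, we can choose the sampling probabilities after seeing the points. It then suffices to bound the sum of the sensitivities.

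\begin{lemma}[Total Sensitivity]\label{lem:total}
Let $\mu$ be a weighted set whose nonzero weights are at least $1$, and define $W^*$ by \eqref{eq:wstar} with $\mu$ in place of $X$. Then $\sum_{x\in\supp\mu}\mu(x)/W^*(x)=O(8^k\log(2|\mu|))$.
\end{lemma}

\begin{proof}
Let $b=2^k+1$. Since $1\le W^*(x)\le|\mu|$, it suffices to show for every $w$ that the set $S=\{x\in\supp\mu:W^*(x)\le w\}$ has weight at most $4b^3w$. Suppose otherwise. Let $C_x$ attain the minimum in \eqref{eq:wstar}, and let $\omega_x(y)$ be the factor that multiplies $\mu(y)$ there.

Draw $b$ independent points from $S$, proportionally to $\mu$. The expected sum of $\omega_x(y)$ over ordered pairs of different draws is less than $1/(4b)$. So there are $b$ points with $\omega_x(y)<1/(4b)$ for all pairs. They are distinct because $\omega_x(x)=1$.

Split these points recursively, each time deleting a longest edge of a minimum spanning tree. When a set of diameter $D$ is split, its two sides are at distance at least $D/b$. Since $b>2^k$, some point $x$ takes part in at least $k+1$ splits. Choose $y_1,\ldots,y_{k+1}$ from the sides that are separated from $x$ in the first $k+1$ of them.

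Each $y_a$ has a center $c\in C_x$ with $\dist(y_a,c)<\dist(x,c)/(4b)$. Two of them, $y_a$ and $y_{a'}$ with $a<a'$, have the same center $c$. Let $D$ be the diameter of the set in the $a$th split. Then $\dist(x,c)\le\frac43\dist(x,y_a)\le\frac43D$, so $\dist(y_a,y_{a'})<D/b$. But that split separates $y_a$ from $y_{a'}$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
Let $h$ be the constant function from the proof of Theorem~\ref{thm:main}. To reduce a weighted set $\mu$, keep each point $x$ independently with probability $p_x=\min\{1,s\mu(x)/W^*(x)\}$, and give it the weight $\mu(x)/p_x$. By Lemma~\ref{lem:sens}, a point with $p_x<1$ contributes at most $3\mu(f)/s$ to the estimate of any query $f$. Apply \eqref{eq:chernoff} and Lemma~\ref{lem:net}, with $\xi/(2L)$ in place of $\xi$. For a suitable $s=O^*(1)$, the reduction preserves all queries within $1\pm\xi/(2L)$, except with probability $1/(1000n)$.

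The weight of a kept point never decreases. The total weight stays $O(nd\Delta/\tau)$, because the query $\dist_h(\cdot,z)$ is preserved. So by Lemma~\ref{lem:total} and \eqref{eq:chernoff}, the reduced set has $O^*(8^k)$ points, with the same failure probability.

Preservation of queries is closed under sums of weighted sets. Merge-and-reduce~\cite{HM04}, with at most $L$ levels, therefore yields in $O^*(8^k)$ space a set $Y$ that preserves all queries of $X$ within $1\pm\xi$. The reductions are unbiased, so $|Y|\le100n$ with probability at least $0.99$. As in the proof of Theorem~\ref{thm:main}, we conclude that $\OPT_k(Y)\in(1\pm O(\eps))\OPT_k(X)$.
\end{proof}

\end{document}
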